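\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\gen}{\mathcal{L}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\newcommand{\abs}[1]{\left\vert #1\right\vert}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title[The mirror Langevin Gibbs sampler]{The mirror Langevin Gibbs sampler: Short proofs of the convergence rate and the diffusion limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a density $\mu$ on $\rr^d$ and a uniformly convex function $u$, Capdeville, Kim and Pal construct a two-step Gibbs sampler with step size $\eps$ that preserves $\mu$ and approximates the mirror Langevin diffusion. Their main theorem says that, under a Poincar\'e inequality and several smoothness conditions, each step contracts the $\chi^2$ divergence by a factor $1-c\eps$. We give a one-page, self-contained proof based on Bessel's inequality. It yields an explicit constant and needs only the Poincar\'e inequality and two-sided bounds on $\nabla^2u$. We also derive their diffusion limit by dominated convergence, for $u\in C^3$ and $\log\mu\in C^1$.
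\end{abstract}

\maketitle

\section{Introduction}

Let $\mu=e^{-V}$ be a probability density on $\rr^d$ from which we wish to sample. The Langevin diffusion with equilibrium $\mu$ depends on the geometry given to $\rr^d$, and so does its speed of convergence. If the metric is the Hessian of a convex function $u$, one obtains the mirror Langevin diffusion (MLD)
\begin{equation}\label{eq:mld}
dX_t=-\nabla F(\nabla u(X_t))\,dt+\sqrt{2\left(\nabla^2u(X_t)\right)^{-1}}\,dB_t .
\end{equation}
Here $\nu=e^{-F}$ is the image of $\mu$ under $\nabla u$, and $B$ is a standard Brownian motion. See \cite{Kol} for the geometry behind this process and \cite{ZPFP,CLL,AC} for its use in sampling.

Discretizing \eqref{eq:mld} in time usually changes the stationary distribution. Capdeville, Kim and Pal \cite{CKP} found a family of Markov chains $(X^\eps_k,\ k\ge0)$, $\eps>0$, that keeps $\mu$ stationary. Their main quantitative result \cite[Theorem 5]{CKP} is that the density $p_k^\eps$ of $X_k^\eps$ satisfies
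\begin{equation}\label{eq:rate}
\chi^2(p^\eps_k\mid\mu)\le(1-c\eps)^k\,\chi^2(p^\eps_0\mid\mu),\qquad k\in\mathbb N,\quad \eps\in(0,1),
\end{equation}
for some $c>0$ independent of $\eps$. The hypotheses are a Poincar\'e inequality for $\nu$, two-sided bounds on $\nabla^2u$, a Lipschitz bound on $\nabla F$, and bounds on the derivatives of $u$ and its convex conjugate up to order six. A companion result \cite[Theorem 4]{CKP} identifies the MLD as the limit of $X^\eps_{\lfloor t/\eps\rfloor}$.

The purpose of this paper is to give an elementary proof of \eqref{eq:rate}. Theorem \ref{thm:rate} obtains it from the first two hypotheses alone. Theorem \ref{thm:limit}, whose proof is independent, recovers the companion result, also under weaker hypotheses. We do not revisit the Lyapunov criteria for the diffusion itself in \cite[Section 3]{CKP}.

\subsection{The Gibbs sampler and its connection to least squares}

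Let $X\sim\mu$ and, given $X=x$, let $Y\sim N(\nabla u(x),\eps\nabla^2u(x))$. The chain moves by drawing $Y$ given $X$, and then a fresh $X$ given $Y$. It was modeled in \cite{CKP} on the Sinkhorn chain of \cite{DKPS}, with the Gaussian approximation from \cite{Pal} standing in for the Schr\"odinger bridge.

The argument for \eqref{eq:rate} in \cite{CKP} compares the full two-step kernel with that of a sampler driven by isotropic noise. Each kernel has a marginal density of $Y$ in its denominator. These densities are estimated by a Laplace expansion and by the smoothness of $F$. The spectral gap of the isotropic sampler is then taken from the strong data processing inequality of Klartag and Ordentlich \cite{KO}.

We keep from \cite{CKP} the idea of comparing with isotropic noise, but apply it to a mean square error. We show that
\begin{equation}\label{eq:key}
\E\big(h(Y)-f(X)\big)^2\ge\lambda_\eps\Var f(X)\qquad\text{whenever } f(X),\,h(Y)\in\mathbf L^2,
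\end{equation}
with $\lambda_\eps$ of order $\eps$. The left side is linear in the joint density of $(X,Y)$ and has no denominator, so a pointwise bound between two Gaussian densities is all that the comparison requires. Projecting onto affine functions of the noise then produces the gradient in the Poincar\'e inequality. Thus no asymptotic expansion, auxiliary chain or external contraction theorem is needed.

The ingredients have well-known origins. Gibbs samplers are studied as products of $\mathbf L^2$ projections in \cite{Amit,LWK}, and \eqref{eq:key} is a way of writing a bound on maximal correlation. Exploiting the monotonicity of a least squares error in the underlying measure is the perturbation device of Holley and Stroock \cite{HS}. Our use of Bessel's inequality amounts to the Gaussian variance lower bound of Cacoullos \cite{Cac}, also known as the reverse local Poincar\'e inequality \cite[Section 4.7]{BGL}.

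When $u(x)=\frac12\norm{x}^2$ the chain is the proximal sampler of \cite{LST}. Its sharp $\chi^2$ rate under a Poincar\'e inequality is due to Chen, Chewi, Salim and Wibisono \cite[Theorem 4]{CCSW}, who use the heat flow; see also \cite[Theorem 1.1]{KO}. Chen, Liu and Yang \cite[Theorem 2.3]{CLY} recently rederived that rate by bounding the maximal correlation. We claim nothing new in this isotropic case.

\section{Preliminaries}

\subsection{Dual coordinates and the Markov chain}

The following is in force throughout.

\begin{assumption}\label{asmp}
The probability density $\mu=e^{-V}$ is positive, $u\in C^2(\rr^d)$, and there are constants $0<m\le M<\infty$ with
\[
mI\preccurlyeq\nabla^2u(x)\preccurlyeq MI,\qquad x\in\rr^d .
\]
\end{assumption}

Then $\nabla u$ is a $C^1$ diffeomorphism of $\rr^d$. As in \cite{CKP}, we write $x^*=\nabla u(x)$ and denote the inverse map by $a\mapsto a_*$. If $X\sim\mu$, then $X^*$ has density
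\[
\nu(a)=e^{-F(a)}=\frac{\mu(a_*)}{\det\Sigma(a)},\qquad\text{where }\Sigma(a):=\nabla^2u(a_*).
\]
Let $\gamma_S$ denote the density of $N(0,S)$, and set
\begin{gather*}
q_\eps(y\mid x)=\gamma_{\eps\nabla^2u(x)}(y-x^*),\qquad \pi_\eps(x,y)=\mu(x)q_\eps(y\mid x),\\
\rho_\eps(y)=\int\pi_\eps(x,y)\,dx,\qquad \hat q_\eps(x\mid y)=\frac{\pi_\eps(x,y)}{\rho_\eps(y)} .
\end{gather*}
Since $q_\eps$ is positive and bounded, $0<\rho_\eps(y)<\infty$ for every $y$.

\begin{definition}[\cite{CKP}]
The Gibbs sampler $(X^\eps_k,\ k\ge0)$ is the Markov chain with transition density
\[
r_\eps(z\mid x)=\int q_\eps(y\mid x)\,\hat q_\eps(z\mid y)\,dy .
\]
\end{definition}

For a probability density $p$, we have $\chi^2(p\mid\mu)=\Var_\mu(p/\mu)$. We say that $\nu$ satisfies a Poincar\'e inequality with constant $c_P$ if
\begin{equation}\label{eq:PI}
\Var_\nu(H)\le c_P\int\norm{\nabla H}^2d\nu
\end{equation}
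for every smooth bounded $H$ with bounded gradient.

\subsection{The generator of the MLD}\label{sec:gen}

This subsection is needed only for the diffusion limit. Suppose that $u\in C^3$ and $V\in C^1$, so that $\Sigma$, $\nu$ and $F$ are $C^1$. The generator of \eqref{eq:mld},
\[
\gen\xi(x)=-\nabla F(x^*)\cdot\nabla\xi(x)+\Tr\left((\nabla^2u(x))^{-1}\nabla^2\xi(x)\right),
\]
then has continuous coefficients. If $\xi(x)=f(x^*)$ with $f\in C^2$, then, summing over repeated indices,
\begin{equation}\label{eq:dualgen}
\gen\xi(x)=\Big[\Sigma_{ij}\,\partial_{ij}f+\frac1\nu\,\partial_i(\nu\Sigma_{ij})\,\partial_jf\Big](x^*).
\end{equation}
To check this, let subscripts on $u$ denote partial derivatives at $x$, and let $(u^{ik})$ be the inverse of $(u_{ik})$. The chain rule gives
\[
\partial_i\xi=u_{ij}\,\partial_jf,\qquad u^{ik}\partial_{ik}\xi=u_{ij}\,\partial_{ij}f+u^{ik}u_{ijk}\,\partial_jf,\qquad \partial_i\Sigma_{ij}=u^{ik}u_{ijk},
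\]
where the derivatives of $f$ and $\Sigma$ are evaluated at $x^*$. Together with $\partial_i\nu=-\nu\,\partial_iF$, these give \eqref{eq:dualgen}.

\section{The rate of convergence of the Gibbs sampler}

\begin{theorem}\label{thm:rate}
Suppose that Assumption \ref{asmp} and the Poincar\'e inequality \eqref{eq:PI} hold. For $\eps>0$, let
\[
\lambda_\eps=\Big(\frac mM\Big)^{d/2}\frac{m\eps}{c_P+m\eps}.
\]
If $\chi^2(p_0^\eps\mid\mu)<\infty$, then
\[
\chi^2(p^\eps_k\mid\mu)\le(1-\lambda_\eps)^k\,\chi^2(p^\eps_0\mid\mu),\qquad k\in\mathbb N .
\]
In particular, \eqref{eq:rate} holds with $c=(m/M)^{d/2}\,m/(c_P+m)$.
\end{theorem}

Each hypothesis here is also a hypothesis of \cite[Theorem 5]{CKP}, so Theorem \ref{thm:rate} contains that result.

\begin{proof}
Let $(X,Y)\sim\pi_\eps$.
\medskip

\noindent\textbf{Step 1.} (Proof of \eqref{eq:key}.) By truncation we may assume that $h$ is bounded. Put $s=m\eps$ and $\kappa=(m/M)^{d/2}$. Assumption \ref{asmp} gives
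\begin{equation}\label{eq:minor}
q_\eps(y\mid x)\ge(2\pi M\eps)^{-d/2}e^{-\norm{y-x^*}^2/(2m\eps)}=\kappa\,\gamma_{sI}(y-x^*).
\end{equation}
Let $Z\sim N(0,I)$ be independent of $X$, and let $H(a)=\E\,h(a+\sqrt sZ)$. Differentiating the Gaussian density shows that $H$ is smooth and that
\[
\sqrt s\,\nabla H(a)=\E\left[Z\,h(a+\sqrt sZ)\right].
\]
In particular, $H$ and $\nabla H$ are bounded. Moreover, for fixed $x$, the coefficients of $h(x^*+\sqrt sZ)-f(x)$ along the orthonormal variables $1,Z_1,\dots,Z_d$ are $H(x^*)-f(x)$ and the $d$ entries of $\sqrt s\,\nabla H(x^*)$. Apply, in order, \eqref{eq:minor}, Bessel's inequality given $X$, and \eqref{eq:PI} for $X^*\sim\nu$:
\begin{align*}
\kappa^{-1}\,\E\big(h(Y)-f(X)\big)^2
&\ge\E\big(h(X^*+\sqrt sZ)-f(X)\big)^2\\
&\ge\E\big(H(X^*)-f(X)\big)^2+s\,\E\norm{\nabla H(X^*)}^2\\
&\ge\alpha^2+\frac{s}{c_P}\,\beta^2 ,
\end{align*}
where $\alpha$ and $\beta$ are the standard deviations of $f(X)-H(X^*)$ and $H(X^*)$. By the triangle and Cauchy--Schwarz inequalities,
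\[
\Var f(X)\le(\alpha+\beta)^2\le\Big(1+\frac{c_P}{s}\Big)\Big(\alpha^2+\frac s{c_P}\,\beta^2\Big).
\]
Since $\lambda_\eps=\kappa s/(c_P+s)$, this proves \eqref{eq:key}.
\medskip

\noindent\textbf{Step 2.} (Contraction.) Take $f=p_0^\eps/\mu$ and $h(Y)=\E[f(X)\mid Y]$. By the definition of $\hat q_\eps$,
\[
\mu(x)\,q_\eps(y\mid x)\,\hat q_\eps(z\mid y)=\mu(z)\,q_\eps(y\mid z)\,\hat q_\eps(x\mid y).
\]
Multiplying by $f(x)$ and integrating in $x$ and $y$ gives $(p_1^\eps/\mu)(X)=\E[h(Y)\mid X]$. Hence, by Jensen's inequality, the Pythagorean theorem and \eqref{eq:key},
\begin{align*}
\chi^2(p_1^\eps\mid\mu)\le\Var\,h(Y)&=\Var f(X)-\E\big(h(Y)-f(X)\big)^2\\
&\le(1-\lambda_\eps)\,\chi^2(p_0^\eps\mid\mu).
\end{align*}
The theorem follows by induction on $k$.
\end{proof}

\begin{remark}\label{rmk:square}
The exponent $k$ can be improved to $2k$. Let $f_1=p_1^\eps/\mu$ and $t=1-\lambda_\eps$, and apply \eqref{eq:key} to the pair $f_1-1$ and $t(h-1)$. Since $\Cov(f_1(X),h(Y))=\Var f_1(X)$, we get
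\[
t^2\,\Var\,h(Y)+(1-2t)\Var f_1(X)\ge(1-t)\Var f_1(X).
\]
That is, $\Var f_1(X)\le(1-\lambda_\eps)\Var\,h(Y)$, which may replace Jensen's inequality in Step 2. We have not tried to improve the factor $(m/M)^{d/2}$.
\end{remark}

\begin{example}
Let $u(x)=\frac12\norm{x}^2$, so that $m=M=1$. Remark \ref{rmk:square} gives the factor $(1+\eps/c_P)^{-2k}$, which is the sharp rate of \cite{CCSW}. If also $\mu=N(0,I)$, then
\[
\frac{\rho_\eps(y)}{\nu(y)}=(1+\eps)^{-d/2}\exp\Big(\frac{\eps\norm y^2}{2(1+\eps)}\Big)
\]
is unbounded in $y$. So the estimate $\rho_\eps\le C\nu$, which is used in Step 2 of the proof of \cite[Theorem 5]{CKP}, need not hold uniformly in $y$. The proof above requires no estimate on $\rho_\eps$, and confirms that theorem as stated.
\end{example}

\section{The diffusion limit of the Gibbs sampler}

\begin{theorem}\label{thm:limit}
In addition to Assumption \ref{asmp}, suppose that $u\in C^3$, that $V\in C^1$, and that the martingale problem for \eqref{eq:mld} is well-posed. Let $X_0^\eps=x_0^\eps\to x_0$ as $\eps\downarrow0$. Then $(X^\eps_{\lfloor t/\eps\rfloor},\ t\ge0)$ converges weakly, in the Skorokhod topology, to the MLD started at $x_0$.
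\end{theorem}

This contains \cite[Theorem 4]{CKP}, where well-posedness is likewise assumed. As in that paper, we pass from one step of the chain to whole paths by the classical criterion of Stroock and Varadhan \cite[Lemma 11.2.1 and Theorem 11.2.3]{SV}.

\begin{quote}
Let $\gen$ be a diffusion generator on $\rr^d$ with continuous coefficients and a well-posed martingale problem. Let $R_\eps$ be Markov kernels such that $\eps^{-1}(R_\eps\xi-\xi)\to\gen\xi$ uniformly on compact sets, for every $\xi\in C_c^\infty(\rr^d)$. If $x_0^\eps\to x_0$, then the chain with kernel $R_\eps$, started at $x_0^\eps$ and run with time step $\eps$, converges weakly to the $\gen$-diffusion started at $x_0$.
\end{quote}

The paths in \cite{SV} are interpolated linearly. As the limit is continuous, the same holds for piecewise constant paths in the Skorokhod topology.

\begin{proof}[Proof of Theorem \ref{thm:limit}]
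Fix $\xi\in C_c^\infty(\rr^d)$ and let $f(a)=\xi(a_*)$, so that $f\in C_c^2(\rr^d)$. Put $\delta=\sqrt\eps$ and let $Z\sim N(0,I)$. In dual coordinates, the two halves of a step act on bounded functions $\varphi$ by
\[
Q_\eps\varphi(a)=\E\,\varphi\big(a+\delta\,\Sigma(a)^{1/2}Z\big),\qquad \hat Q_\eps\varphi(y)=\int\varphi(x^*)\,\hat q_\eps(x\mid y)\,dx,
\]
and $\int\xi(z)r_\eps(z\mid x)\,dz=Q_\eps\hat Q_\eps f(x^*)$. By the criterion and \eqref{eq:dualgen}, it suffices to show that, locally uniformly,
\begin{equation}\label{eq:goal}
\frac{Q_\eps\hat Q_\eps f-f}{\eps}\longrightarrow\Sigma_{ij}\,\partial_{ij}f+\frac1\nu\,\partial_i(\nu\Sigma_{ij})\,\partial_jf .
\end{equation}
Locally uniform convergence to a continuous function can be tested along convergent sequences of points, and we do so twice below.
\medskip

\noindent\textbf{Step 1.} (The backward half.) We claim that, locally uniformly,
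\begin{equation}\label{eq:back}
\psi_\eps:=\frac{\hat Q_\eps f-f}{\eps}\longrightarrow\psi:=\frac12\Sigma_{ij}\,\partial_{ij}f+\frac1\nu\,\partial_i(\nu\Sigma_{ij})\,\partial_jf .
\end{equation}
Let $w(a,z)=\nu(a)\gamma_{\Sigma(a)}(z)$. The substitution $x^*=y-\delta z$ gives
\begin{equation}\label{eq:ratio}
\psi_\eps(y)=\frac{\delta^{-2}\int\big(f(y-\delta z)-f(y)\big)\,w(y-\delta z,z)\,dz}{\int w(y-\delta z,z)\,dz}.
\end{equation}
We have $\gamma_{\Sigma(a)}(z)\le(2\pi m)^{-d/2}e^{-\norm z^2/(2M)}$ and $\int\nu=1$. Hence, for every $y$,
\[
\int_{\norm z>1/\delta}w(y-\delta z,z)\,dz\le(2\pi m\eps)^{-d/2}e^{-1/(2M\eps)}=o(\eps).
\]
Restricting both integrals in \eqref{eq:ratio} to the ball $\norm z\le1/\delta$ therefore changes the numerator and the denominator by $o(1)$. Also, since $\nu$ and $\Sigma$ are $C^1$,
\begin{equation}\label{eq:dom}
w(a,z)+\norm{\nabla_aw(a,z)}\le C(1+\norm z^2)\,e^{-\norm z^2/(2M)}
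\end{equation}
for $a$ in any bounded set, with $C$ depending on the set.

Now let $y=y_\eps\to y_0$. For $z$ in the ball, the segment from $y$ to $y-\delta z$ stays in a fixed bounded set. By \eqref{eq:dom} and dominated convergence, the denominator tends to $\nu(y_0)>0$. In the numerator, add the function $\delta^{-1}(z\cdot\nabla f(y))\,w(y,z)$, which is odd in $z$ and so has integral zero over the ball. The integrand becomes
\begin{multline*}
\frac{f(y-\delta z)-f(y)+\delta z\cdot\nabla f(y)}{\delta^2}\,w(y-\delta z,z)\\
+\big(z\cdot\nabla f(y)\big)\,\frac{w(y,z)-w(y-\delta z,z)}{\delta}.
\end{multline*}
By Taylor's theorem and \eqref{eq:dom}, its absolute value on the ball is at most $C'(1+\norm z^4)e^{-\norm z^2/(2M)}$, and for each $z$ it converges to
\[
\frac12\,z_iz_j\,\partial_{ij}f(y_0)\,w(y_0,z)+z_iz_j\,\partial_jf(y_0)\,\partial_{a_i}w(y_0,z).
\]
Finally, $\int z_iz_j\,w(a,z)\,dz=\nu(a)\Sigma_{ij}(a)$, and \eqref{eq:dom} allows us to differentiate this identity under the integral sign. So the numerator tends to $\nu(y_0)\psi(y_0)$, which proves \eqref{eq:back}.
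\medskip

\noindent\textbf{Step 2.} (The forward half.) Write
\[
\frac{Q_\eps\hat Q_\eps f-f}{\eps}=\frac{Q_\eps f-f}{\eps}+Q_\eps\psi_\eps ,
\]
and evaluate at points $a_\eps\to a_0$. As $\nabla^2f$ is bounded and continuous, Taylor's theorem shows that the first term tends to $\frac12\Sigma_{ij}(a_0)\,\partial_{ij}f(a_0)$.

The second term is $\E\,\psi_\eps(Y_\eps)$, where $Y_\eps=a_\eps+\delta\,\Sigma(a_\eps)^{1/2}Z$. Since $\E\norm{Y_\eps-a_\eps}^4=O(\eps^2)$ and $\abs{\psi_\eps}\le2\eps^{-1}\sup\abs f$, the event $\{\norm{Y_\eps-a_\eps}>1\}$ contributes $O(\eps)$. On its complement, $\psi_\eps(Y_\eps)$ is uniformly bounded for small $\eps$, by \eqref{eq:back}. Again by \eqref{eq:back}, $\psi_\eps(Y_\eps)\to\psi(a_0)$ almost surely. Thus the second term tends to $\psi(a_0)$. Adding the two limits gives \eqref{eq:goal}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} K.~Ahn and S.~Chewi. Efficient constrained sampling via the mirror-Langevin algorithm. \emph{Advances in Neural Information Processing Systems}, 34:28405--28418, 2021.

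\bibitem{Amit} Y.~Amit. On rates of convergence of stochastic relaxation for Gaussian and non-Gaussian distributions. \emph{J. Multivariate Anal.}, 38:82--99, 1991.

\bibitem{BGL} D.~Bakry, I.~Gentil, and M.~Ledoux. \emph{Analysis and Geometry of Markov Diffusion Operators}. Springer, 2014.

\bibitem{Cac} T.~Cacoullos. On upper and lower bounds for the variance of a function of a random variable. \emph{Ann. Probab.}, 10:799--809, 1982.

\bibitem{CKP} B.~Capdeville, Y.-H. Kim, and S.~Pal. Mirror Langevin diffusions: Convergence rates and Markov chain approximations. arXiv:2607.22892, July 2026.

\bibitem{CLY} H.~Chen, S.~Liu, and J.~Yang. Markov chain Monte Carlo with diffusion paths. arXiv:2607.11631, 2026.

\bibitem{CCSW} Y.~Chen, S.~Chewi, A.~Salim, and A.~Wibisono. Improved analysis for a proximal algorithm for sampling. \emph{Conference on Learning Theory}, 2022. arXiv:2202.06386.

\bibitem{CLL} S.~Chewi, T.~Le~Gouic, C.~Lu, T.~Maunu, P.~Rigollet, and A.~Stromme. Exponential ergodicity of mirror-Langevin diffusions. \emph{Advances in Neural Information Processing Systems}, 33, 2020.

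\bibitem{DKPS} N.~Deb, Y.-H. Kim, S.~Pal, and G.~Schiebinger. Wasserstein mirror gradient flow as the limit of the Sinkhorn algorithm. arXiv:2307.16421, 2023.

\bibitem{HS} R.~Holley and D.~Stroock. Logarithmic Sobolev inequalities and stochastic Ising models. \emph{J. Stat. Phys.}, 46:1159--1194, 1987.

\bibitem{KO} B.~Klartag and O.~Ordentlich. The strong data processing inequality under the heat flow. arXiv:2406.03427, 2024.

\bibitem{Kol} A.~V. Kolesnikov. Hessian metrics, $CD(K,N)$-spaces, and optimal transportation of log-concave measures. \emph{Discrete Contin. Dyn. Syst.}, 34:1511--1532, 2014.

\bibitem{LST} Y.~T. Lee, R.~Shen, and K.~Tian. Structured logconcave sampling with a restricted Gaussian oracle. \emph{Conference on Learning Theory}, 2021.

\bibitem{LWK} J.~S. Liu, W.~H. Wong, and A.~Kong. Covariance structure of the Gibbs sampler with applications to the comparisons of estimators and augmentation schemes. \emph{Biometrika}, 81:27--40, 1994.

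\bibitem{Pal} S.~Pal. On the difference between entropic cost and the optimal transport cost. \emph{Ann. Appl. Probab.}, 34, 2024.

\bibitem{SV} D.~W. Stroock and S.~R.~S. Varadhan. \emph{Multidimensional Diffusion Processes}. Springer, 1979.

\bibitem{ZPFP} K.~S. Zhang, G.~Peyr\'e, J.~Fadili, and M.~Pereyra. Wasserstein control of mirror Langevin Monte Carlo. \emph{Conference on Learning Theory}, 2020.

\end{thebibliography}

\end{document}
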